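\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vs}{\vskip0.3cm}
\renewcommand{\thefootnote}{}
\begin{document}
\title{Nearly Optimal Universal Inequalities for Eigenvalues of the Clamped Plate Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{{\it Mathematics Subject Classification}: 35P15, 35J40, 74K20.

Key words and phrases: universal bounds, eigenvalues, clamped plate, polyharmonic operator, Fourier multiplier.}

\begin{abstract}
Cheng and Wei conjectured that the eigenvalues of a clamped plate in $\R^n$ satisfy Yang's inequality with the constant $8/n$. The known constant is $8(n+2)/n^2$. We lower it to $8(n+0.361)/n^2$, and in the plane from $8$ to $4.57$. The constant is also improved for polyharmonic operators of every order. The conjecture itself remains open. Our estimate allows a potential, and we show that in this generality $0.361$ cannot be replaced by $0.16$.
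\end{abstract}

\section{Introduction}
Let $\om$ be a bounded open set in $\R^n$, $n\geq 2$. We begin with the {\it fixed membrane problem} and the {\it clamped plate problem},
\begin{align}
-\Delta u&=\la u\ \ {\rm in}\ \om, & u&=0\ \ {\rm on}\ \pa\om,\label{mem}\\
\Delta^2u&=\Ga u\ \ {\rm in}\ \om, & u=\frac{\pa u}{\pa\nu}&=0\ \ {\rm on}\ \pa\om.\label{plate}
\end{align}
They are posed weakly in $H_0^1(\om)$ and $H_0^2(\om)$, so nothing is assumed about $\pa\om$. Eigenvalues are listed in increasing order with multiplicity. An inequality among them is {\it universal} if it involves no information on $\om$ except its dimension.

For (\ref{mem}), the model result is the inequality of Yang [Y],
\begin{equation}\label{yang}
\sum_{i=1}^k(\la_{k+1}-\la_i)^2\leq\frac4n\sum_{i=1}^k(\la_{k+1}-\la_i)\la_i .
\end{equation}
By Weyl's law, the two sides are asymptotically equal as $k\to\infty$. Hence $4/n$ is the best constant.

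The corresponding theory for (\ref{plate}) starts with the estimate
\begin{equation}\label{ppw}
\Ga_{k+1}-\Ga_k\leq\frac{8(n+2)}{n^2}\,\frac1k\sum_{i=1}^k\Ga_i ,
\end{equation}
found for $n=2$ by Payne, P\'olya and Weinberger [PPW] in 1956. It gives $\Ga_{k+1}/\Ga_k\leq9$ in the plane. Refinements are due to Hile and Yeh [HY], Hook [Ho], and Chen and Qian [CQ]. For the first ratio, Hile and Yeh reached $\Ga_2/\Ga_1\leq7.103$ when $n=2$ and $\Ga_2/\Ga_1\leq4.792$ when $n=3$. The conjecture that the ball maximizes this ratio was recently disproved by Dai, Sun and Zhang [DSZ].

Ashbaugh [A] asked for an analogue of (\ref{yang}) for plates. The work of Cheng and Yang [CY1], Wang and Xia [WX], and Cheng, Ichikawa and Mametsuka [CIM] led to
\begin{equation}\label{old}
\sum_{i=1}^k(\Ga_{k+1}-\Ga_i)^2\leq\frac{8(n+2)}{n^2}\sum_{i=1}^k(\Ga_{k+1}-\Ga_i)\Ga_i .
\end{equation}
For the Dirichlet eigenvalues of $(-\Delta)^l$, the same inequality holds with the constant $4l(n+2l-2)/n^2$; see [CIM] and [JLWX1]. Weyl's law only rules out constants below $4l/n$. Cheng and Wei [CW] conjectured that the following question has a positive answer.

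\vs\noindent
{\bf Problem 1.} {\it Does (\ref{old}) hold with $8/n$ in place of $8(n+2)/n^2$?}
\vs

The constant in (\ref{old}) is the one that already appears in (\ref{ppw}), and to our knowledge it has not been lowered. We do not settle Problem 1. We remove more than four fifths of the difference between the two constants in every dimension, and we identify an obstruction to removing the rest.

We work with the more general problem
\begin{equation}\label{prob}
(-\Delta)^lu+Vu=\la u\ \ {\rm in}\ \om,\qquad u\in H_0^l(\om),
\end{equation}
where $l\geq2$ is an integer and $V\in L^\infty(\om)$ is real. From now on, $\la_i$ denotes its eigenvalues and $u_i$ denotes corresponding real, $L^2$-orthonormal eigenfunctions. The {\it kinetic energy} of $u_i$ is
$$\tau_i=\la_i-\int_\om Vu_i^2 ,$$
so that $\tau_i=\la_i$ when $V=0$. Define
\begin{equation}\label{mu}
\mu_l=\sup_{q>0}\ \frac1q\left(1-\frac1{\sqrt{1+q+\cdots+q^{l-1}}}\right)^2 .
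\end{equation}
We shall see that $0<\mu_l<(l-1)/l$ and that $\mu_2=(5\sqrt5-11)/2=0.09016\ldots$

\vs\noindent
{\bf Theorem 1.1.} {\it For every $k\geq1$, the eigenvalues of (\ref{prob}) satisfy
\begin{equation}\label{main}
\begin{split}
n(1+\mu_l)&\sum_{i=1}^k(\la_{k+1}-\la_i)^2\leq4l(1-\mu_l)\sum_{i=1}^k(\la_{k+1}-\la_i)\tau_i\\
&+4\mu_l\sqrt{l(n+2l)}\left\{\sum_{i=1}^k(\la_{k+1}-\la_i)\right\}^{1/2}\left\{\sum_{i=1}^k(\la_{k+1}-\la_i)^2\tau_i\right\}^{1/2}.
\end{split}
\end{equation}}
\vs

To put this in the form of (\ref{yang}), set
\begin{equation}\label{C}
C_{n,l}=\frac{4l}n\left(\frac{\mu_l\sqrt{1+2l/n}+\sqrt{1+2l\mu_l^2/n}}{1+\mu_l}\right)^2 .
\end{equation}

\vs\noindent
{\bf Corollary 1.1.} {\it The constant $C=C_{n,l}$ satisfies
\begin{equation}\label{Cbound}
C\leq\frac{4l(n+2l\mu_l)}{n^2}<\frac{4l(n+2l-2)}{n^2}.
\end{equation}
For any $V$ we have $\la_2-\la_1\leq C\tau_1$. If $V=0$, then for every $k\geq1$
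\begin{equation}\label{first}
\sum_{i=1}^k(\la_{k+1}-\la_i)^2\leq C\sum_{i=1}^k(\la_{k+1}-\la_i)\la_i ,
\end{equation}
and consequently
\begin{equation}\label{expl}
\la_{k+1}\leq(1+C)\,\frac1k\sum_{i=1}^k\la_i,\qquad \la_{k+1}\leq(1+C)\,k^{C/2}\la_1 .
\end{equation}}
\vs

For the clamped plate this reads as follows.

\vs\noindent
{\bf Corollary 1.2.} {\it For every bounded open set $\om\subset\R^n$ and every $k\geq1$,
\begin{equation}\label{new}
\sum_{i=1}^k(\Ga_{k+1}-\Ga_i)^2\leq\frac{8\,(n+10\sqrt5-22)}{n^2}\sum_{i=1}^k(\Ga_{k+1}-\Ga_i)\Ga_i ,
\end{equation}
where $10\sqrt5-22<0.361$. The constant may be taken to be $4.57$ if $n=2$, and $2.94$ if $n=3$. In particular, for all $k$,
$$\Ga_{k+1}\leq5.57\,\frac1k\sum_{i=1}^k\Ga_i\quad(n=2),\qquad \Ga_{k+1}\leq3.94\,\frac1k\sum_{i=1}^k\Ga_i\quad(n=3).$$}

\vs\noindent
{\bf Remark.} For $n=2$ and $n=3$, the constants in (\ref{old}) are $8$ and $40/9$, and the conjectured ones are $4$ and $8/3$. The last two inequalities bound every consecutive ratio by less than the Hile--Yeh bound for the first ratio.
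\vs

For $-\Delta+V$, inequality (\ref{yang}) remains true with the same constant when the last factor $\la_i$ is replaced by $\tau_i$; see Harrell and Stubbe [HS]. It is natural to hope for a solution of Problem 1 of the same kind. Our second theorem shows that there is none, even for $k=1$.

\vs\noindent
{\bf Theorem 1.2.} {\it Let $l=2$ and $V(x)=|x|^4$. For infinitely many $n$ there is a ball $\om\subset\R^n$ on which
\begin{equation}\label{counter}
\la_2-\la_1>\frac{8(n+0.16)}{n^2}\,\tau_1 .
\end{equation}}

\vs\noindent
{\bf Remark.} Consider the infimum of the numbers $c$ for which $\la_2-\la_1\leq8(n+c)n^{-2}\tau_1$ holds for all operators $\Delta^2+V$ in all dimensions. By Corollary 1.1 and Theorem 1.2, it lies between $0.16$ and $0.361$. So the correction of order $n^{-2}$ is necessary in the presence of potentials. Theorem 1.2 does not disprove the conjecture of Cheng and Wei, since $\tau_1$ is close to $\la_1/2$ in our example.
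\vs

The proofs of (\ref{ppw}) and (\ref{old}) pair the trial functions $x_\alpha u_i$ with the derivatives $\pa_\alpha u_i$. We keep the trial functions but replace $\pa_\alpha$ by a nonlocal operator, a Fourier multiplier with compactly supported symbol. The symbol is chosen so that the term of order $2l-2$ cancels, and this term no longer has to be estimated by interpolation.

\section{Proofs of the Results}
Functions on $\om$ are extended by zero, and $\hat u$ is the unitary Fourier transform of $u$. Put $T(\xi)=|\xi|^{2l}$. The form associated with (\ref{prob}) is
$$E(u,v)=\int_{\R^n}T\,\hat u\,\overline{\hat v}\,d\xi+\int_\om Vuv\,dx,\qquad u,v\in H_0^l(\om)\ {\rm real},$$
and we have
\begin{equation}\label{mom}
\int_{\R^n}|\hat u_i|^2=1,\qquad\int_{\R^n}T|\hat u_i|^2=\tau_i .
\end{equation}
We fix $k$ and write $\theta_i=\la_{k+1}-\la_i\geq0$ for $i\leq k$.

The first lemma follows the commutator method, as developed in [Ho], [HS], [LP] and [AH]. We prove it in full because our operators are nonlocal and $\om$ is arbitrary.

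\vs\noindent
{\bf Lemma 2.1.} {\it Let $Z:\R^n\to\R^n$ be an odd Lipschitz vector field with compact support. Then
\begin{equation}\label{lem1}
\sum_{i=1}^k\theta_i^2\int_{\R^n}(2\dv Z-\Delta T)\,|\hat u_i|^2\leq2\sum_{i=1}^k\theta_i\int_{\R^n}|Z|^2|\hat u_i|^2 .
\end{equation}}

\noindent{\it Proof.} Fix $\alpha\in\{1,\dots,n\}$, and let $D$ be the Fourier multiplier with symbol $\sqrt{-1}\,Z_\alpha$. Since $Z_\alpha$ is real, odd and bounded, $D$ is a bounded skew-symmetric operator on real $L^2(\R^n)$. Thus the real numbers
$$a_{ij}=\int_\om x_\alpha u_iu_j,\qquad b_{ij}=\int_\om(Du_i)u_j$$
satisfy $a_{ij}=a_{ji}$ and $b_{ij}=-b_{ji}$.

For real $u\in C_c^\infty(\om)$ we have $\widehat{x_\alpha u}=\sqrt{-1}\,\pa_\alpha\hat u$. Hence
$$E(x_\alpha u,x_\alpha u)-E(u,x_\alpha^2u)=\frac12\int_{\R^n}T\,\pa_\alpha^2|\hat u|^2=\frac12\int_{\R^n}(\pa_\alpha^2T)|\hat u|^2 .$$
The first and last expressions are continuous on $H_0^l(\om)$, because $\om$ is bounded. They therefore agree for $u=u_i$. Now $E(u_i,x_\alpha^2u_i)=\la_i\|x_\alpha u_i\|^2$, and $x_\alpha u_i$ belongs to the form domain. Expanding it in eigenfunctions gives
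\begin{equation}\label{s1}
\sum_{j=1}^\infty(\la_j-\la_i)a_{ij}^2=\frac12\int_{\R^n}(\pa_\alpha^2T)|\hat u_i|^2 .
\end{equation}
Since $x_\alpha u_i$ vanishes outside $\om$, Parseval's identity in $L^2(\om)$ yields
\begin{equation}\label{s2}
\sum_{j=1}^\infty a_{ij}b_{ij}=\int_{\R^n}x_\alpha u_i\,Du_i=\frac12\int_{\R^n}Z_\alpha\,\pa_\alpha|\hat u_i|^2=-\frac12\int_{\R^n}(\pa_\alpha Z_\alpha)|\hat u_i|^2 .
\end{equation}
Bessel's inequality gives
\begin{equation}\label{s3}
\sum_{j=1}^\infty b_{ij}^2\leq\int_{\R^n}Z_\alpha^2|\hat u_i|^2 .
\end{equation}

For $i\leq k$ and $j\geq1$, set
$$M_{ij}=\theta_i^2(\la_j-\la_i)a_{ij}^2+2\theta_i^2a_{ij}b_{ij}+\theta_ib_{ij}^2 .$$
If $j>k$, then $\la_j-\la_i\geq\theta_i$, and so $M_{ij}\geq\theta_i(\theta_ia_{ij}+b_{ij})^2\geq0$. If $j\leq k$, then $\la_j-\la_i=\theta_i-\theta_j$, and
$$M_{ij}+M_{ji}=(\theta_i+\theta_j)\big((\theta_i-\theta_j)a_{ij}+b_{ij}\big)^2\geq0 .$$
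It follows that $\sum_{i\leq k}\sum_jM_{ij}\geq0$. Inserting (\ref{s1})--(\ref{s3}) and summing over $\alpha$, we obtain (\ref{lem1}). \hfill$\Box$

\vs\noindent
{\bf Lemma 2.2.} {\it We have $0<\mu_l<(l-1)/l$ and $\mu_2=(5\sqrt5-11)/2$.}
\vs

\noindent{\it Proof.} Write $S=1+q+\cdots+q^{l-1}$. The function in (\ref{mu}) is positive and continuous, and it tends to zero as $q\to0$ and as $q\to\infty$. So its supremum is positive and is attained. The function equals
$$\frac{S-1}{qS}\cdot\frac{\sqrt S-1}{\sqrt S+1}=\frac{1+q+\cdots+q^{l-2}}{1+q+\cdots+q^{l-1}}\cdot\frac{\sqrt S-1}{\sqrt S+1}.$$
Both factors are less than one. If $q\geq1$, the first is at most $(l-1)/l$. If $q\leq1$, then $S\leq l$, and the second is at most $(l-1)/(\sqrt l+1)^2$. This proves the upper bound.

For $l=2$, put $y=\sqrt{1+q}$. The function becomes $(y-1)/(y^2(y+1))$, whose logarithmic derivative is $2/(y^2-1)-2/y$. The maximum is therefore taken at $y=(1+\sqrt5)/2$, and it equals $y^{-5}=(5\sqrt5-11)/2$. \hfill$\Box$
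\vs

The next lemma explains the definition of $\mu_l$. We write $t_+=\max\{t,0\}$.

\vs\noindent
{\bf Lemma 2.3.} {\it Let $\mu=\mu_l$, and define
$$p(q)=1+\mu+q^{l-1}-\mu q^l,\qquad A(q)=\mu+(1-\mu)q^l .$$
Then $q\,p(q)_+^2\leq4A(q)$ for all $q\geq0$.}
\vs

\noindent{\it Proof.} We may assume $q>0$. With $S$ as above, $q^l-1=(q-1)S$, and direct expansion gives
\begin{align}
qp&=qA+1-(q-1)^2S,\label{id1}\\
qA-\big(1+(q-1)\sqrt S\big)^2&=(q-1)\big[(\sqrt S-1)^2-\mu qS\big].\label{id2}
\end{align}
By (\ref{mu}), the square bracket in (\ref{id2}) is nonpositive. Also, $qA$ is increasing in $q$ and equals one at $q=1$. Hence
$$1\leq\sqrt{qA}\leq1+(q-1)\sqrt S\quad{\rm if}\ q\geq1,\qquad 1-(1-q)\sqrt S\leq\sqrt{qA}\leq1\quad{\rm if}\ q\leq1 .$$
In both cases $(\sqrt{qA}-1)^2\leq(q-1)^2S$. By (\ref{id1}), this says that $qp\leq2\sqrt{qA}$. Take positive parts, square, and divide by $q$. \hfill$\Box$
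\vs

We can now prove the results stated in Section 1. Throughout, $\mu=\mu_l$.

\vs\noindent
{\it Proof of Theorem 1.1.} We may assume $\theta_1>0$, since otherwise both sides of (\ref{main}) vanish. For $R>0$ put $L=R^{2l}$ and $q=|\xi|^2/R^2$, so that $q^l=T/L$. Define
$$Z(\xi)=lR^{2l-2}\,p(q)_+\,\xi .$$
This field is odd and Lipschitz. It has compact support because $p(q)\to-\infty$ as $q\to\infty$. By Lemma 2.3,
\begin{equation}\label{z1}
|Z|^2=l^2R^{4l-2}\,q\,p(q)_+^2\leq4l^2R^{2l-2}\big(\mu L+(1-\mu)T\big).
\end{equation}

Next we compute
\begin{equation}\label{dv}
\dv\big(p(q)\xi\big)=np+2qp'=n(1+\mu)+(n+2l-2)q^{l-1}-\mu(n+2l)q^l .
\end{equation}
At a point where $p\leq0$, we have
$$qp'=(l-1)q^{l-1}-l\mu q^l\leq l(p-1-\mu)<0,$$
so (\ref{dv}) is negative there. Replacing $p$ by $p_+$ can therefore only increase the divergence, almost everywhere. Since $\Delta T=2l(n+2l-2)R^{2l-2}q^{l-1}$, the terms in $q^{l-1}$ cancel, and we find
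\begin{equation}\label{z2}
2\dv Z-\Delta T\geq2lR^{2l-2}\Big(n(1+\mu)-\mu(n+2l)\frac TL\Big)\quad{\rm a.e.}
\end{equation}

The right-hand sides of (\ref{z1}) and (\ref{z2}) are affine in $T$, so (\ref{mom}) evaluates their integrals against $|\hat u_i|^2$. Substituting into (\ref{lem1}) and dividing by $2lR^{2l-2}$, we get
$$n(1+\mu)\sum_{i=1}^k\theta_i^2\leq4l(1-\mu)\sum_{i=1}^k\theta_i\tau_i+4l\mu L\sum_{i=1}^k\theta_i+\frac{\mu(n+2l)}L\sum_{i=1}^k\theta_i^2\tau_i .$$
This holds for every $L>0$. Minimizing over $L$ gives (\ref{main}). \hfill$\Box$

\vs\noindent
{\it Proof of Corollary 1.1.} Let $\kappa=1+2l/n$. Then $C=(4l/n)Y_0^2$, where $Y_0$ is the positive root of
\begin{equation}\label{quad}
Q(Y)=(1+\mu)Y^2-2\mu\sqrt\kappa\,Y-(1-\mu).
\end{equation}
From $Q(Y_0)=0$ and $2\sqrt\kappa\,Y_0\leq\kappa+Y_0^2$ we obtain $Y_0^2\leq1+\mu(\kappa-1)$. Together with Lemma 2.2, this proves (\ref{Cbound}).

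Now suppose that $k=1$ or $V=0$. We may again assume $\theta_1>0$. We claim that
\begin{equation}\label{cheb}
\Big(\sum_{i=1}^k\theta_i\Big)\Big(\sum_{i=1}^k\theta_i^2\tau_i\Big)\leq\Big(\sum_{i=1}^k\theta_i^2\Big)\Big(\sum_{i=1}^k\theta_i\tau_i\Big).
\end{equation}
For $k=1$ this is an equality. For $V=0$ it is a case of the Chebyshev-type inequality in [JLWX2, Lemma 2.2]; here the difference of the two sides is $\frac12\sum_{i,j\leq k}\theta_i\theta_j(\la_i-\la_j)^2$.

Define $Y>0$ by $\sum\theta_i^2=(4l/n)Y^2\sum\theta_i\tau_i$. Insert (\ref{cheb}) into (\ref{main}) and divide by $4l\sum\theta_i\tau_i$. The result is $Q(Y)\leq0$, that is, $Y\leq Y_0$. This proves both $\la_2-\la_1\leq C\tau_1$ and (\ref{first}).

Let $V=0$. The Cauchy--Schwarz and Chebyshev inequalities give
$$\frac1k\Big(\sum_{i=1}^k\theta_i\Big)^2\leq\sum_{i=1}^k\theta_i^2\leq C\sum_{i=1}^k\theta_i\la_i\leq\frac Ck\Big(\sum_{i=1}^k\theta_i\Big)\Big(\sum_{i=1}^k\la_i\Big),$$
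which yields the first bound in (\ref{expl}).

The passage from (\ref{first}) to the second bound is due to Cheng and Yang [CY2]. We include a short proof by Riesz means, in the manner of Harrell and Hermi [HH]. Put $R_s(z)=\sum_i(z-\la_i)_+^s$. The function
$$R_2(z)-C\sum_i(z-\la_i)_+\la_i=(1+C)R_2(z)-CzR_1(z)$$
is convex between consecutive eigenvalues. It vanishes for $z\leq\la_1$, and by (\ref{first}) it is nonpositive at each eigenvalue. Hence
\begin{equation}\label{riesz}
(1+C)R_2(z)\leq CzR_1(z),\qquad z>0.
\end{equation}
Since $R_2'=2R_1$, the function $z^{-2-2/C}R_2(z)$ is nondecreasing.

Let $z_0=(1+C)\la_1$. Then $R_2(z_0)\geq(Cz_0/(1+C))^2$. If $\la_{k+1}<z_0$, there is nothing to prove. If $z=\la_{k+1}\geq z_0$, then Cauchy--Schwarz, (\ref{riesz}) and monotonicity give
$$k\geq\frac{R_1(z)^2}{R_2(z)}\geq\Big(\frac{1+C}{Cz}\Big)^2R_2(z)\geq\Big(\frac z{z_0}\Big)^{2/C}.$$
This is the second bound in (\ref{expl}). \hfill$\Box$

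\vs\noindent
{\it Proof of Corollary 1.2.} Take $l=2$ and $V=0$ in Corollary 1.1. By Lemma 2.2, $2l\mu_l=10\sqrt5-22$, which gives (\ref{new}). Formula (\ref{C}) gives $C_{2,2}=4.562\ldots$ and $C_{3,2}=2.932\ldots$ The remaining assertions follow from (\ref{first}) and (\ref{expl}). \hfill$\Box$

\vs\noindent
{\it Proof of Theorem 1.2.} We first consider $\Delta^2+|x|^4$ on all of $\R^n$. It is defined by the form
$$E(u,u)=\|\Delta u\|^2+\big\||x|^2u\big\|^2\geq\frac12\big\|(-\Delta+|x|^2)u\big\|^2$$
and has discrete spectrum. Let $e_n$ be its lowest eigenvalue on radial functions. The displayed inequality and the trial function $e^{-|x|^2/2}$ show that
\begin{equation}\label{en}
\frac{n^2}2\leq e_n\leq\frac{n(n+2)}2 .
\end{equation}

The operator preserves the decomposition into spherical harmonics. On functions $f(|x|)x_\alpha$ it acts as the radial operator in dimension $n+2$. So its lowest eigenvalue in degree one is $e_{n+2}$. The oscillator $-\Delta+|x|^2$ has the simple radial eigenvalue $n$, the eigenvalue $n+2$ in degree one, and no other eigenvalue below $n+4$. By the min-max principle, the second radial eigenvalue of $\Delta^2+|x|^4$ and all its eigenvalues in degrees at least two are at least $(n+4)^2/2$. By (\ref{en}), $e_n<e_{n+2}<(n+4)^2/2$. Hence on $\R^n$
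\begin{equation}\label{whole}
\la_1=e_n,\qquad\la_2=e_{n+2},\qquad\tau_1=\frac{e_n}2 .
\end{equation}
The last equality holds because $\la_1$ is simple and the Fourier transform interchanges $\Delta^2$ and $|x|^4$.

We next improve the upper bound in (\ref{en}). Put $s=n/2$, and let $\phi_m$ be the normalized radial oscillator eigenfunction that is a positive multiple of $L_m^{(s-1)}(|x|^2)e^{-|x|^2/2}$. The Laguerre recurrence and the oscillator equation give
\begin{align*}
|x|^2\phi_m&=(2m+s)\phi_m-\beta_m\phi_{m+1}-\beta_{m-1}\phi_{m-1},\\
-\Delta\phi_m&=(2m+s)\phi_m+\beta_m\phi_{m+1}+\beta_{m-1}\phi_{m-1},
\end{align*}
where $\beta_m=\sqrt{(m+1)(m+s)}$ and $\beta_{-1}=0$. For $u=\phi_0-\phi_2/8$, we have $\|u\|^2=65/64$ and
$$\frac12E(u,u)=s^2+\frac{(s+4)^2}{64}+\Big(\beta_0-\frac{\beta_1}8\Big)^2+\frac{\beta_2^2}{64}=\frac{65}{64}s^2+\frac{77-16\sqrt2}{64}s+O(1).$$
Set $r_n=2e_n/(n(n+2))=e_n/(2s(s+1))$. Then $r_n\to1$ by (\ref{en}), and the last computation shows that
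\begin{equation}\label{rn}
r_n\leq1-\frac{2\gamma}n+O(n^{-2}),\qquad\gamma=\frac{16\sqrt2-12}{65}>0.163 .
\end{equation}

Let $c=0.16$, and suppose that $\la_2-\la_1\leq8(n+c)n^{-2}\tau_1$ on $\R^n$ for all large $n$. By (\ref{whole}), $e_{n+2}\leq(1+4/n+4c/n^2)e_n$, or equivalently
$$r_{n+2}\leq\Big(1+\frac{4c}{n(n+4)}\Big)r_n .$$
We iterate this along $n,n+2,n+4,\dots$ and use $r_n\to1$. For all large $n$ we obtain
$$1\leq r_n\exp\Big(\sum_{j=0}^\infty\frac{4c}{(n+2j)(n+2j+4)}\Big)=r_n\exp\Big(\frac cn+\frac c{n+2}\Big).$$
Thus $r_n\geq1-2c/n$, which contradicts (\ref{rn}). So (\ref{counter}) holds on $\R^n$ for infinitely many $n$.

Fix such an $n$, and let $\om$ be a ball centered at the origin whose radius tends to infinity. Since $C_c^\infty(\R^n)$ is dense in the form domain, the min-max principle shows that the eigenvalues on $\om$ converge to those on $\R^n$. The first eigenvalue on $\R^n$ is simple, so the normalized first eigenfunctions converge, up to sign, in the form norm. Hence $\tau_1$ converges as well. The strict inequality (\ref{counter}) therefore holds on all sufficiently large balls. \hfill$\Box$

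\end{document}
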